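# A short proof of the Bucci–Eller theorem on the Moore–Gibson–Thompson equation, with a correction to one trace statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single elementary proof of both parts of the Bucci–Eller regularity theorem for the Moore–Gibson–Thompson equation with non-homogeneous Dirichlet data. It consists of two integration-by-parts identities for smooth functions, Gronwall's inequality and a density argument. No result on hyperbolic equations is quoted. One trace assertion of the original theorem is false as stated. We give a counterexample and prove that assertion under a necessary and sufficient condition. All other assertions are proved in full.

## 1. The result

Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. For $0<T<\infty$ put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. Given constants $\alpha,b,c>0$, consider

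$$
\begin{cases}
Mw:=w_{ttt}+\alpha w_{tt}-c^2\Delta w-b\Delta w_t=f&\text{in }Q,\\
w=g&\text{on }\Sigma,\\
(w,w_t,w_{tt})|_{t=0}=(w_0,w_1,w_2)&\text{in }\Omega.
\end{cases}\tag{1}
$$

Set $\kappa=c^2/b$ and $\gamma=\alpha-\kappa$. A *solution* is an element of

$$X=C^1([0,T];H^1(\Omega))\cap C^2([0,T];L^2(\Omega))$$

that satisfies (1), with the differential equation understood in distributions. Normal derivatives are defined in Section 2.

**Theorem 1.** *Let $w_0,w_1\in H^1(\Omega)$, $w_2\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$. In both parts assume the compatibility conditions*

$$w_0|_\Gamma=g(0),\qquad w_1|_\Gamma=g_t(0).\tag{2}$$

**(a)** *Suppose that $w_0\in H^2(\Omega)$ and*

$$g\in C([0,T];H^{3/2}(\Gamma))\cap H^2(0,T;L^2(\Gamma)),\qquad g_t\in C([0,T];H^{1/2}(\Gamma)).$$

*Then (1) has a unique solution, and*

$$(w,w_t,w_{tt})\in C([0,T];H^2(\Omega)\times H^1(\Omega)\times L^2(\Omega)).$$

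*If also $g\in H^2(\Sigma)$, then $\partial_t\partial_\nu w\in L^2(\Sigma)$.*

**(b)** *Suppose that $g,g_t\in H^1(\Sigma)$. Then (1) has a unique solution, and*

$$(w,w_t,w_{tt})\in C([0,T];H^1(\Omega)\times H^1(\Omega)\times L^2(\Omega)).$$

*The function $v=w-e^{-\kappa t}w_0$ satisfies $\partial_\nu v,\ \partial_t\partial_\nu v\in L^2(\Sigma)$. Moreover,*

$$\partial_\nu w,\ \partial_t\partial_\nu w\in L^2(\Sigma)\tag{3}$$

*holds if and only if $\partial_\nu w_0\in L^2(\Gamma)$. This condition is automatic if $\Delta w_0\in L^2(\Omega)$.*

*All these quantities are bounded by a constant times the sum of the norms of the data in the stated spaces. For (3), this sum includes $\|\partial_\nu w_0\|_{L^2(\Gamma)}$.*

**Relation to the original statement.** This is the main theorem of Bucci and Eller [3, Theorem 1.1], with their hypothesis $f\in L^2(Q)$ relaxed and with one correction. They assert (3), with continuous dependence, for every compatible $w_0\in H^1(\Omega)$. **That assertion is false**, as Section 5 shows. Theorem 1 proves (3) for exactly those data for which it is true.

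**Previous proofs.** For $g=0$, well-posedness is due to Kaltenbacher, Lasiecka and Marchand [5] and to Marchand, McDevitt and Triggiani [8]. The trace statement in (a) for $g=0$ is due to Arancibia, Lecaros, Mercado and Zamorano [1]. Boundary data in $L^2(\Sigma)$ are treated in [2, 4, 9], and further levels of regularity are obtained from representation formulae in [10].

The only treatment I know of the full statement is [3], which uses two separate arguments.

- For (a), it converts (1) into a Volterra equation with a cosine-operator kernel, following [4]. It analyses a nine-term expansion and two differentiated Volterra equations. It quotes the Dirichlet theory of the wave equation [6] at three levels of regularity.
- For (b), it adapts Sakamoto's theory. This involves weighted resolvent estimates, tangential pseudodifferential operators, duality in anisotropic Sobolev spaces, recovery of normal regularity and higher-order compatibility conditions.

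**What is new.** We replace both arguments by one proposition at one level of regularity, and prove it from textbook facts about Sobolev spaces and the Laplacian. The point is to subtract the non-propagating term $e^{-\kappa t}w_0$. The remainder $v$ always has its Laplacian in $L^2(\Omega)$, so the $H^2$ regularity in (a) is just elliptic regularity. The hidden boundary regularity also belongs to $v$ rather than to $w$. This gives the sharp form of (b) and a negative answer to a question asked in [3].

The ingredients have known sources. The variable $w_t+\kappa w$ comes from [5, 8]. The decomposition (6) below was used in [1] to bound $\Delta w$ when $g=0$. Lemma 3 is a version of the multiplier and duality estimates of Lasiecka, Lions and Triggiani [6], based on Rellich's identity. We prove it in full.

## 2. Conventions

Functions are real-valued. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_\Sigma$ for the norm of $L^2(\Sigma)$. The tangential gradient on $\Gamma$ is $\nabla_\Gamma$. Constants in $\lesssim$ depend only on $\Omega,T,\alpha,b,c$.

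Besides the usual trace theorem and Poincaré's inequality, we use the following standard facts (see, for example, [7]).

- **(F1)** $H^1(\Sigma)$ embeds continuously in $C([0,T];H^{1/2}(\Gamma))$.
- **(F2)** For each integer $k\ge1$, the map $u\mapsto(\Delta u,u|_\Gamma)$ is an isomorphism from $H^k(\Omega)$ onto $H^{k-2}(\Omega)\times H^{k-1/2}(\Gamma)$. In particular, harmonic extension $D:H^{1/2}(\Gamma)\to H^1(\Omega)$ is bounded and preserves smoothness.
- **(F3)** The Dirichlet eigenfunctions $e_k$, with $-\Delta e_k=\lambda_ke_k$, are smooth on $\overline\Omega$. They form an orthogonal basis of $L^2(\Omega)$, and of $H^1_0(\Omega)$ with the inner product $(\nabla\cdot,\nabla\cdot)$. Expansions in the Laplace–Beltrami eigenfunctions of $\Gamma$ converge in each $H^s(\Gamma)$.

**Normal derivatives.** Since $w_0$ in (b) lies only in $H^1(\Omega)$, we need a definition at that level. Fix $\rho\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$. Put $m=-\nabla\rho$, so that $m=\nu$ on $\Gamma$. For $u\in H^1(\Omega)$, the statement $\partial_\nu u=q\in L^2(\Gamma)$ means

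$$\int_\Gamma q\psi=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{\rho<\varepsilon\}}\psi\,m\cdot\nabla u\qquad\text{for all }\psi\in C^\infty(\overline\Omega).\tag{4}$$

If $\Delta u\in L^2(\Omega)$, testing $\Delta u$ against $\psi\min(1,\rho/\varepsilon)$ shows that (4) is the usual definition by Green's formula:

$$\int_\Gamma q\psi=(\Delta u,\psi)+(\nabla u,\nabla\psi).\tag{5}$$

For functions on $Q$, the definition is applied at almost every time. The proof of Theorem 1 uses only that $\partial_\nu$ is linear and agrees with (5), so any other definition with these properties gives the same theorem.

**Normalisation.** Rescaling $x$ by $\sqrt b$ leaves $\kappa$ and $\gamma$ unchanged and reduces us to $b=1$. With $\Box=\partial_t^2-\Delta$, we then have

$$Mw=\Box(w_t+\kappa w)+\gamma w_{tt}.\tag{6}$$

## 3. The main estimate

By *data* we mean a tuple $F=(w_0,w_1,w_2,f,g)$ that satisfies (2) and belongs to

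$$H^1(\Omega)\times H^1(\Omega)\times L^2(\Omega)\times L^1(0,T;L^2(\Omega))\times G,$$

where $G=C^1([0,T];H^{1/2}(\Gamma))\cap H^2(0,T;L^2(\Gamma))$. Let $|F|$ be the norm in this product, and put

$$|F|_+=|F|+\|g\|_{H^1(0,T;H^1(\Gamma))}\in[0,\infty].$$

**Proposition 2.** *For all data $F$, problem (1) has a unique solution $w$. With $v=w-e^{-\kappa t}w_0$, we have $\Delta v\in C([0,T];L^2(\Omega))$ and*

$$\|w\|_X+\max_t\|\Delta v(t)\|\lesssim|F|.\tag{7}$$

*If $|F|_+<\infty$, then $\partial_\nu v(t)\in L^2(\Gamma)$ for every $t$, and*

$$\|\partial_\nu v\|_{H^1(0,T;L^2(\Gamma))}\lesssim|F|_+.\tag{8}$$

We start with two inequalities for arbitrary smooth functions. Write $E_z(t)=(\|z_t(t)\|^2+\|\nabla z(t)\|^2)^{1/2}$.

**Lemma 3.** *For $z\in C^\infty(\overline Q)$ and $0\le t\le T$,*

$$\|\partial_\nu z\|_\Sigma\lesssim\max_{[0,T]}E_z+\int_0^T\|\Box z\|\,ds+\|\nabla_\Gamma z\|_\Sigma,\tag{9}$$

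$$\|z_t(t)\|+\|z(t)\|_{H^1(\Omega)}\lesssim E_z(0)+\int_0^t\|\Box z\|\,ds+\|z_t\|_\Sigma+\|z(t)\|_{H^{1/2}(\Gamma)}.\tag{10}$$

*Proof.* Multiply $\Box z$ by $2m\cdot\nabla z$ and integrate by parts over $Q$. On $\Gamma$ we have $m=\nu$ and $|\nabla z|^2=(\partial_\nu z)^2+|\nabla_\Gamma z|^2$, so

$$
\begin{aligned}
\int_\Sigma\big((\partial_\nu z)^2+z_t^2-|\nabla_\Gamma z|^2\big)
={}&2\big[(z_t,m\cdot\nabla z)\big]_0^T-2\int_Q(m\cdot\nabla z)\,\Box z\\
&+\int_Q\Big((\operatorname{div}m)(z_t^2-|\nabla z|^2)+2\sum_{i,j}\partial_im_j\,\partial_iz\,\partial_jz\Big).
\end{aligned}
$$

The right side is $\lesssim(\max E_z)^2+(\max E_z)\int_0^T\|\Box z\|\,ds$. This gives (9).

For (10), fix $t$ and write $z(t)=u+h$, where $h=D(z(t)|_\Gamma)$ and $u\in H^1_0(\Omega)$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. Choose the coefficients in

$$\phi(s)=\sum_{k\le n}\big(A_k\cos(\sqrt{\lambda_k}\,s)+B_k\sin(\sqrt{\lambda_k}\,s)\big)e_k$$

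so that $\phi(t)=P_nu$ and $\phi_t(t)=P_nz_t(t)$. Then $\Box\phi=0$, $\phi|_\Sigma=0$, and $E_\phi$ is constant. Hence (9) gives $\|\partial_\nu\phi\|_\Sigma\lesssim E_\phi$.

By Green's formula, at each time $s$,

$$\frac{d}{ds}\big[(z_t,\phi_t)+(\nabla z,\nabla\phi)\big]=(\Box z,\phi_t)+\int_\Gamma z_t\,\partial_\nu\phi.$$

At $s=t$ the bracket equals $E_\phi^2$, by (F3) and because $(\nabla h,\nabla P_nu)=0$. Integrating over $(0,t)$ gives

$$E_\phi^2\lesssim E_\phi\Big(E_z(0)+\int_0^t\|\Box z\|\,ds+\|z_t\|_\Sigma\Big).$$

Cancel $E_\phi$ and let $n\to\infty$, so that $E_\phi^2\to\|z_t(t)\|^2+\|\nabla u\|^2$. Poincaré's inequality for $u$ and the bound $\|h\|_{H^1(\Omega)}\lesssim\|z(t)\|_{H^{1/2}(\Gamma)}$ now give (10). ∎

*Proof of Proposition 2.*

**Step 1: the estimates for smooth functions.** Let $w\in C^\infty(\overline Q)$, and let $F$ be its data, as defined by (1). By (6), the function $z=w_t+\kappa w$ satisfies

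$$\Box z=f-\gamma w_{tt},\qquad z|_\Sigma=g_t+\kappa g.$$

Thus the initial and boundary terms in (10) are $\lesssim|F|$. Put

$$y(t)=\|w(t)\|_{H^1}+\|w_t(t)\|_{H^1}+\|w_{tt}(t)\|.$$

We have $w_t=z-\kappa w$, $w_{tt}=z_t-\kappa w_t$ and $\|w(t)\|_{H^1}\le\|w_0\|_{H^1}+\int_0^ty\,ds$. Therefore (10) gives

$$y(t)\lesssim\|w(t)\|_{H^1}+\|z(t)\|_{H^1}+\|z_t(t)\|\lesssim|F|+\int_0^ty\,ds.$$

By Gronwall's inequality, $\|w\|_X\lesssim|F|$. Then (9) gives $\|\partial_\nu z\|_\Sigma\lesssim|F|_+$.

Let $Kp(t)=\int_0^te^{-\kappa(t-s)}p(s)\,ds$. In the time variable, $K$ is bounded from $L^1$ to $C$ and from $L^2$ to $H^1$. Since $v_t+\kappa v=z$ and $v(0)=0$, we have $v=Kz$. Consequently

$$\Delta v=K(z_{tt}-\Box z)=w_{tt}-e^{-\kappa t}w_2-K(f-\gamma w_{tt}),\qquad\partial_\nu v=K\partial_\nu z.$$

This proves (7) and (8) for smooth $w$.

**Step 2: density.** We claim that all data $F$ can be approximated in $|\cdot|$ by the data of functions in $C^\infty(\overline Q)$, and in $|\cdot|_+$ when $|F|_+<\infty$.

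Suppose first that $g=0$, so that $w_0,w_1\in H^1_0(\Omega)$. Approximate $w_0,w_1,w_2$ by finite combinations of the $e_k$. Approximate $f$ by a finite sum $\sum f_k(t)e_k$ with $f_k\in C^\infty[0,T]$. The approximating data are those of the smooth finite sum $\sum a_k(t)e_k$, where $a_k$ solves

$$a_k'''+\alpha a_k''+\lambda_k(a_k'+\kappa a_k)=f_k\tag{11}$$

with the corresponding initial values.

If $g$ is smooth, subtract the data of the smooth function $Dg$ to return to the case $g=0$.

For general $g$, choose smooth $g^n\to g$ in $G$, and also in $H^1(0,T;H^1(\Gamma))$ if $g$ lies in that space. To do so, truncate the Laplace–Beltrami expansion of $g$. The truncations converge in these norms, by (F3), uniform convergence on compact sets and dominated convergence. Then approximate the finitely many coefficients by smooth functions in $H^2(0,T)\subset C^1[0,T]$. The tuples

$$\big(w_0+D(g^n-g)(0),\ w_1+D(g^n_t-g_t)(0),\ w_2,\ f,\ g^n\big)$$

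satisfy (2), converge to $F$, and fall under the previous case. This proves the claim.

**Step 3: existence.** Take smooth $w^n$ whose data converge to $F$ as in Step 2, and put $v^n=w^n-e^{-\kappa t}w^n(0)$. Apply Step 1 to differences. Then $w^n$ converges in $X$, and its limit $w$ solves (1). Also $\Delta v^n$ converges in $C([0,T];L^2(\Omega))$, necessarily to $\Delta v$.

If $|F|_+<\infty$, then $\partial_\nu v^n$ converges in $H^1(0,T;L^2(\Gamma))\subset C([0,T];L^2(\Gamma))$. Passing to the limit in (5) identifies the limit at each time as $\partial_\nu v(t)$. Estimates (7) and (8) pass to the limit.

**Step 4: uniqueness.** Let $w\in X$ be a solution with zero data, so that $w\in C^1([0,T];H^1_0(\Omega))$. Since $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$, we may test the equation against $e_k$. Then $a_k=(w,e_k)$ solves (11) with zero right side and zero initial values. Every $a_k$ vanishes, so $w=0$. ∎

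## 4. Proof of Theorem 1

**(a)** The hypotheses give $g\in G$, so Proposition 2 provides a unique solution $w\in X$. It satisfies

$$\Delta w=\Delta v+e^{-\kappa t}\Delta w_0\in C([0,T];L^2(\Omega)),\qquad w|_\Sigma=g\in C([0,T];H^{3/2}(\Gamma)).$$

By (F2), $w\in C([0,T];H^2(\Omega))$. If $g\in H^2(\Sigma)$, then $|F|_+<\infty$. Since $\|\partial_\nu w_0\|_{L^2(\Gamma)}\lesssim\|w_0\|_{H^2(\Omega)}$, the trace statement follows from (8) and

$$\partial_\nu w=\partial_\nu v+e^{-\kappa t}\partial_\nu w_0.\tag{12}$$

**(b)** By (F1), the hypotheses give $g\in G$ and $|F|_+<\infty$. Proposition 2 yields existence, uniqueness, the interior regularity and the traces of $v$. By linearity, $w(t)=v(t)+e^{-\kappa t}w_0$ has a normal derivative in $L^2(\Gamma)$ if and only if $w_0$ does. In that case (8) and (12) give (3).

Finally, suppose $\Delta w_0\in L^2(\Omega)$. Since $w_0|_\Gamma=g(0)\in H^1(\Gamma)$, the classical Rellich–Nečas argument applies. By (F2), there are smooth $u^n\to w_0$ in $H^1(\Omega)$ with $\Delta u^n\to\Delta w_0$ in $L^2(\Omega)$ and $u^n|_\Gamma\to g(0)$ in $H^1(\Gamma)$. By (9) for time-independent functions, $\partial_\nu u^n$ is Cauchy in $L^2(\Gamma)$. By (5), its limit is $\partial_\nu w_0$.

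In both parts, the asserted bounds follow from (7), (8), (12), (F1) and (F2). ∎

## 5. Why the correction is necessary

For every $\varphi\in H^1_0(\Omega)$, identity (6) shows that $w=e^{-\kappa t}\varphi$ is the solution with data

$$w_0=\varphi,\quad w_1=-\kappa\varphi,\quad w_2=\kappa^2\varphi,\quad f=\gamma\kappa^2e^{-\kappa t}\varphi,\quad g=0.$$

These data satisfy every hypothesis of [3, Theorem 1.1(b)]. Their norms in the spaces used there are $\lesssim\|\varphi\|_{H^1(\Omega)}$.

**The trace need not exist.** Take $\varphi=\rho^{3/4}$. It belongs to $H^1_0(\Omega)$, because it vanishes on $\Gamma$ and $|\nabla\varphi|^2\lesssim\rho^{-1/2}$ is integrable. Near $\Gamma$,

$$m\cdot\nabla w=-\tfrac34e^{-\kappa t}\rho^{-1/4}.$$

This tends to $-\infty$ at the boundary, uniformly in $t$. The averages in (4) with $\psi=1$ therefore diverge, even after integration in time, and (3) fails.

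**Continuous dependence fails even for smooth solutions.** Take $\varphi_n=\rho e^{-n\rho}\in C^\infty(\overline\Omega)$. Both $\varphi_n$ and $\nabla\varphi_n=(1-n\rho)e^{-n\rho}\nabla\rho$ are uniformly bounded and tend to $0$ pointwise in $\Omega$. Hence $\varphi_n\to0$ in $H^1(\Omega)$, and all the data tend to $0$. Yet the classical traces of $w^n=e^{-\kappa t}\varphi_n$ are

$$\partial_\nu w^n=-e^{-\kappa t},\qquad\partial_t\partial_\nu w^n=\kappa e^{-\kappa t}\qquad\text{for every }n.$$

This example does not depend on how weak normal derivatives are defined. It also locates the error in [3]: it violates the case $s=0$ of the "semigroup estimate" in Section 3 there.

**A question of Bucci and Eller.** In [3, Remarks 1.2(iii)] it is asked whether $g\in H^2(\Sigma)$ implies $\partial_\nu w\in H^1(\Sigma)$. For $d\ge2$ the answer is no, even under the hypotheses of (a). By the trace theorem, $\partial_\nu$ maps $H^2(\Omega)\cap H^1_0(\Omega)$ onto $H^{1/2}(\Gamma)$. Choose $\varphi$ in that space with $\partial_\nu\varphi\notin H^1(\Gamma)$. The data above satisfy (a) with $g=0$, but $\partial_\nu w=e^{-\kappa t}\partial_\nu\varphi\notin H^1(\Sigma)$.
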